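# When the Associated Operator Detects $p$-Summing Operators on Injective Tensor Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery-Smith and Saab proved that if $X$ is an $\mathcal L_\infty$-space, then a bounded operator $T:X\hat\otimes_\epsilon Y\to Z$ is 1-summing as soon as the associated operator $T^\#:X\to\Pi_1(Y,Z)$ is. They asked which $X$ have the analogous property for given $Y$, $Z$ and $p$. Let $Y$ be any infinite dimensional space, and let $Z$ be any space without finite cotype. For $1<p<\infty$ we show that the answer is exactly the finite dimensional spaces. For $p=1$ we show that $X^*$ must embed into $L_1$, and that every unconditional decomposition of $X^*$ must be an $\ell_1$-decomposition. Among Banach lattices, the answer is therefore exactly the $\mathcal L_\infty$-spaces. Finally, if $Y$ is an $\mathcal L_\infty$-space and $Z$ is an infinite dimensional subspace of $L_1$, the property for $p=1$ holds if and only if $X^*$ embeds into $L_1$.

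## Introduction

A bounded operator $T:X\hat\otimes_\epsilon Y\to Z$ determines an operator $T^\#$ on $X$ by $(T^\#x)(y)=T(x\otimes y)$. If $T$ is $p$-summing, then so is $T^\#:X\to\Pi_p(Y,Z)$ [7, Theorem 6]. Let us say that $(X,Y,Z)$ has **property $(S_p)$** if the converse holds for every bounded $T$. The question raised in [7] is to find, for given $Y$, $Z$ and $p$, the spaces $X$ with this property.

Swartz [11] proved $(S_1)$ for $X=C(K)$, and Montgomery-Smith and Saab [7, Theorem 5] proved it for all $\mathcal L_\infty$-spaces $X$. They also showed that $(S_1)$ fails for $(\ell_2,\ell_2,\ell_2)$, and that $(S_p)$ fails for $(C[0,1],\ell_2,\ell_2)$ when $p>1$. The closest later work known to us is by Popa [9], who characterized the $(r,p)$-summing operators on $C(K,Y)$, and by Pérez-García and Villanueva [8], who gave a multilinear characterization of $\mathcal L_\infty$-spaces. We know of no earlier result that treats an arbitrary fixed $Y$ in the converse direction.

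Suppose that $Y$ is infinite dimensional and that $Z$ has no finite cotype, for example $Z=c_0$. In Section II we prove that a Banach lattice $X$ has $(S_1)$ if and only if it is an $\mathcal L_\infty$-space. This follows from a structure theorem valid for all Banach spaces $X$. For certain $Y$ the lattice hypothesis can be removed.

In Section III we settle the case $p>1$ for all $X$. If $X$ is also infinite dimensional, there is a single bounded $T$ such that $T^\#$ is $p$-summing for every $p>1$, while $T$ is not $q$-summing for any $q<\infty$. This statement fails for every $Z$ of finite cotype.

In Section IV we take $Y$ to be an $\mathcal L_\infty$-space and $Z$ a subspace of $L_1$. Here the theorem of [7] extends to a strictly larger class of spaces $X$, which we determine exactly.

One case is not settled, namely $p=1$ with both $X$ and $Y$ arbitrary. It is discussed in the concluding remarks.

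## I – Definitions and Preliminaries

The scalars may be real or complex. For a finite family $(x_k)$ put
$$\omega_q(x_k)=\sup_{\|x^*\|\le1}\Big(\sum_k|x^*(x_k)|^q\Big)^{1/q}.$$
The supremum may be taken over any norming set, such as the functionals $x^*\otimes y^*$ on $X\hat\otimes_\epsilon Y$. We apply the definition of $\pi_q$ also to random vectors with finitely many values, with sums replaced by expectations. By $\pi_p(T^\#)$ we always mean the norm in $\Pi_p(X,\Pi_p(Y,Z))$.

If $G$ is finite dimensional, the integral norm of $u:X\to G$ is
$$\nu(u)=\sup\{|\operatorname{tr}(uh)|:\ h:G\to X,\ \|h\|\le 1\}.$$
By local reflexivity, vectors and operators with values in $X^{**}$ may be used in computing $\pi_1(u)$ and $\nu(u)$. We write $S_1^n$ for $\ell_2^n\otimes\ell_2^n$, viewed as the $n\times n$ matrices with the trace norm. For $u:X\to\ell_2^n$ and $h:\ell_2^n\to X$ we have $\|uh\|_{S_1^n}\le\nu(u)\|h\|$.

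Given operators $u_j:X\to G_j$, $j\le m$, we write $\bigoplus u_j$ for the operator $x\mapsto(u_jx)_j$ into the $\ell_1$-sum of the $G_j$. A **2-embedding** is an operator $a$ with $\|t\|\le\|at\|\le2\|t\|$ for all $t$. Let $\Omega_n=\{-1,1\}^n$, with the uniform probability.

We use the following facts. The first four can be found in [2].

**(F1)** (Dvoretzky) For every $n$, $\ell_2^n$ has a 2-embedding into every infinite dimensional space.

**(F2)** (Maurey–Pisier) If a space has no finite cotype, then every finite dimensional space has a 2-embedding into it.

**(F3)** (Maurey) If $Y$ has finite cotype, there is $1<s\le2$ such that $\Pi_s(Y,\ell_2)=\Pi_1(Y,\ell_2)$, with equivalent norms. If $Z$ has cotype $q$, every operator from a $C(K)$-space to $Z$ is $p$-summing for all $p>q$.

**(F4)** The inclusion $L_\infty(\Omega_n)\to L_s(\Omega_n)$ has $s$-summing norm 1. The map $R\varphi=(\mathbb E\,\varphi\varepsilon_i)_{i\le n}$ has norm 1 from $L_2(\Omega_n)$ to $\ell_2^n$. For $s>1$, its norm on $L_s(\Omega_n)$ is bounded independently of $n$.

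**(F5)** (Khintchine's inequality; see [4] for the constant) $\|t\|_2\le\sqrt2\,\mathbb E|\sum_i\varepsilon_it_i|$.

**(F6)** (Bonami [1]) If $0<\rho\le1$ and $p\ge1+\rho$, then for independent uniform $\varepsilon,\eta\in\Omega_n$,
$$\Big|\mathbb E\prod_i(1+\rho\varepsilon_i\eta_i)\,\varphi(\varepsilon)\psi(\eta)\Big|\le\|\varphi\|_p\|\psi\|_p .$$

Two elementary observations will also be needed. First, let $a:\ell_2^N\to Y$ be a 2-embedding, and let $I$ be a set of $n$ coordinates. Applying the Hahn–Banach theorem at each point of $\Omega_n$ gives an operator
$$\tilde v:Y\to L_\infty(\Omega_n),\qquad \|\tilde v\|\le\sqrt n,\qquad \tilde v(at)(\varepsilon)=\sum_{i\in I}t_i\varepsilon_i. \tag{1}$$
Second, a uniformly random $n\times n$ signed permutation matrix $g$ has mean zero, and
$$\mathbb E\Big|\sum_{i,i'}g_{ii'}s_it_{i'}\Big|^2=\frac{\|s\|_2^2\|t\|_2^2}{n}. \tag{2}$$

**Proposition 1.** *If $(X,Y,Z)$ has $(S_1)$, there is a constant $C$ such that*
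$$\pi_1(T)\le C\big(\|T\|+\pi_1(T^\#)\big) \tag{3}$$
*for every bounded operator $T$ from $X\hat\otimes_\epsilon Y$ into any space that has a 2-embedding into $Z$.*

**Proof.** The $Z$-valued operators for which $\|T\|+\pi_1(T^\#)$ is finite form a Banach space under this norm. By hypothesis it is contained in $\Pi_1(X\hat\otimes_\epsilon Y,Z)$, so the closed graph theorem gives (3) for $Z$-valued operators. Composing with a 2-embedding changes each of the three norms by a factor of at most 2. ∎

The next criterion is classical in substance. We include its proof.

**Proposition 2.** *$X^*$ is isomorphic to a subspace of some $L_1(\mu)$ if and only if there is $C$ such that*
$$\sum_j\|f_j\|\le C\,\pi_1\Big(\bigoplus f_j\Big)\quad\text{for all finite families }(f_j)\text{ in }X^*. \tag{4}$$

**Proof.** Assume (4). Let $F\subset X^*$ be finite dimensional, and let $\Delta$ be a finite $1/(4C)$-net in its unit sphere. The vectors $(\sum_k|f(x_k)|)_{f\in\Delta}$, where $\omega_1(x_k)\le1$, form a convex set. By (4), every convex combination of the coordinate functionals has supremum at least $1/C$ on this set. By separation, some member of the set has all its coordinates greater than $1/(2C)$. For the corresponding $(x_k)$,
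$$\|f\|/(4C)\le\sum_k|f(x_k)|\le\|f\|\qquad(f\in F).$$
So the finite dimensional subspaces of $X^*$ embed uniformly into $\ell_1$. Hence $X^*$ embeds into some $L_1(\mu)$ by [5, Proposition 7.1].

Conversely, let $J:X^*\to L_1(\mu)$ satisfy $\|f\|\le\|Jf\|\le C\|f\|$. Integrating over the sets of a suitable finite partition gives a contraction $L_1(\mu)\to\ell_1^d$ which almost preserves the norms of the $Jf_j$. The coordinates of its composition with $J$ are elements $x_k^{**}\in X^{**}$ with $\omega_1(x_k^{**})\le C$. The sum $\sum_k\sum_j|x_k^{**}(f_j)|$ is at least $\sum_j\|f_j\|$, up to an arbitrarily small error. This gives (4). ∎

## II – 1-Summing Operators

Throughout this section, $Y$ is infinite dimensional and $Z$ has no finite cotype. By (F2), property $(S_1)$ then gives (3) for all operators with finite dimensional range space.

We separate two cases, according to the cotype of $Y$. In each case we repeat a construction $r$ times, so that the term $\|T\|$ in (3) can be absorbed into the left side.

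**Proposition 3.** *Suppose that $(X,Y,Z)$ has $(S_1)$ and that $Y$ has no finite cotype. Then there is $C_1$ such that, for all operators $u_1,\dots,u_m$ from $X$ into finite dimensional spaces $G_1,\dots,G_m$,*
$$\sum_j\pi_1(u_j)\le C_1\,\pi_1\Big(\bigoplus u_j\Big). \tag{5}$$

**Proof.** Put $U=\bigoplus u_j$ and $\sigma=\sum_j\pi_1(u_j)$, and fix an integer $r\ge4C$. A 2-embedding of $\ell_\infty^{mr}$ into $Y$ gives vectors $y_{jl}$, for $j\le m$ and $l\le r$, with $\omega_1(y_{jl})\le2$. They have biorthogonal functionals $y_{jl}^*$ of norm at most 1. Define
$$T(x\otimes y)=\Big(\big(y_{jl}^*(y)\,u_jx\big)_{j\le m}\Big)_{l\le r}\in\ell_\infty^r\Big(\big(\textstyle\sum_j G_j\big)_{\ell_1}\Big).$$
Then $\|T\|\le\sum_j\|u_j\|\le\sigma$. The operator $T^\#x$ is a sum of rank one operators whose norms add up to at most $r\|Ux\|$. Hence $\pi_1(T^\#)\le r\pi_1(U)$.

For each $j$, take a family $(x_{jk})_k$ with $\omega_1\le1$. The family $(x_{jk}\otimes y_{jl})_{j,k,l}$ has $\omega_1\le2$, and $\|T(x_{jk}\otimes y_{jl})\|=\|u_jx_{jk}\|$. Therefore $\pi_1(T)\ge r\sigma/2$. Now (3) reads
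$$r\sigma/2\le C\sigma+Cr\pi_1(U),$$
and so $\sigma\le4C\pi_1(U)$. ∎

**Proposition 4.** *Suppose that $(X,Y,Z)$ has $(S_1)$ and that $Y$ has finite cotype. Then there is $C_2$ such that, for all $n$ and all operators $u_1,\dots,u_m:X\to\ell_2^n$,*
$$\sum_j\nu(u_j)\le C_2\,\pi_1\Big(\bigoplus u_j\Big). \tag{6}$$

**Proof.** Put $U=\bigoplus u_j$ and $\sigma=\sum_j\nu(u_j)$, and fix an integer $r\ge16C^2$. Let $a:\ell_2^{mrn}\to Y$ be a 2-embedding. Split the coordinates into blocks of size $n$, indexed by $j\le m$ and $l\le r$, and let $a_{jl}:\ell_2^n\to Y$ be the restrictions of $a$ to the blocks.

Apply (1) to each block and compose with $R$. This gives operators $v_{jl}:Y\to\ell_2^n$ such that $v_{jl}a_{j'l'}$ is the identity if $(j,l)=(j',l')$, and is zero otherwise. By (F3) and (F4),
$$\|v_{jl}\|\le\sqrt n,\qquad \pi_1(v_{jl})\le D\sqrt n,$$
where $D$ depends only on $Y$. Define
$$Tz=\Big(\big((u_j\otimes v_{jl})z\big)_{j\le m}\Big)_{l\le r}\in\ell_\infty^r\big(\ell_1^m(S_1^n)\big).$$
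The tensor $(\mathrm{id}\otimes v_{jl})z$ is an operator $\ell_2^n\to X$ of norm at most $\sqrt n\|z\|$. Hence $\|T\|\le\sigma\sqrt n$. Also $\|T(x\otimes y)\|\le\sum_{j,l}\|u_jx\|\|v_{jl}y\|$, so that $\pi_1(T^\#)\le rD\sqrt n\,\pi_1(U)$.

To estimate $\pi_1(T)$ from below, take contractions $h_j:\ell_2^n\to X$ and independent random signed permutation matrices $g_j$. Put
$$z_l=\sum_j\sum_{i,i'}(g_j)_{ii'}\;h_je_i\otimes a_{jl}e_{i'}\qquad(l\le r).$$
Then $(u_j\otimes v_{jl})z_l$ is the matrix $u_jh_jg_j$, whose trace norm equals that of $u_jh_j$. Thus $\|Tz_l\|\ge\sum_j|\operatorname{tr}(u_jh_j)|$.

If $\|x^*\|,\|y^*\|\le1$, then independence, (2) and the Cauchy–Schwarz inequality give
$$\sum_l\mathbb E|\langle z_l,x^*\otimes y^*\rangle|\le\frac1{\sqrt n}\sum_l\Big(\sum_j\|a_{jl}^*y^*\|^2\Big)^{1/2}\le2\sqrt{r/n}.$$
Taking the supremum over the $h_j$, we get $\pi_1(T)\ge\sigma\sqrt{rn}/2$. By (3),
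$$\sigma\sqrt r/2\le C\sigma+CrD\,\pi_1(U),$$
and so $\sigma\le4CD\sqrt r\,\pi_1(U)$. ∎

Inequalities (5) and (6) look different, but they lead to the same conclusions about $X$.

**Theorem 5.** *Let $Y$ be infinite dimensional, let $Z$ have no finite cotype, and suppose that $(X,Y,Z)$ has $(S_1)$. Then:*

*(i) $X^*$ is isomorphic to a subspace of some $L_1(\mu)$.*

*(ii) For each $\kappa\ge1$ there is a constant $c(\kappa)$ with the following property. If $Q_1,\dots,Q_n$ are projections on $X^*$, with $Q_iQ_j=0$ for $i\ne j$ and $\|\sum_i\varepsilon_iQ_i\|\le\kappa$ for all signs $\varepsilon_i$, then*
$$\sum_i\|Q_if\|\le c(\kappa)\|f\|\qquad(f\in X^*).$$

**Proof.** For scalar valued operators, both (5) and (6) reduce to (4). So (i) follows from Proposition 2.

For (ii), fix $f$ and put $f_i=Q_if$. Let $A_1:X\to\ell_1^n$ and $A_2:X\to\ell_2^n$ both be given by $x\mapsto(f_i(x))_i$. By (F5), whenever $\omega_1(x_k)\le1$,
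$$\sum_k\|A_2x_k\|\le\sqrt2\,\mathbb E\sum_k\Big|\Big\langle\sum_i\varepsilon_if_i,x_k\Big\rangle\Big|\le\sqrt2\,\kappa\|f\|.$$
Thus
$$\pi_1(A_2)\le\sqrt2\,\kappa\|f\|. \tag{7}$$

*Case 1: $Y$ has finite cotype.* We adapt the two-step argument of Lindenstrauss and Pełczyński [5, Theorem 4.2]. By (6) and (7), $\nu(A_2)\le K\|f\|$, where $K=\sqrt2\,C_2\kappa$.

Let $x_i$ be in the unit ball of $X$ and let $\|\lambda\|_2\le1$. Testing $\nu(A_2)$ on the contraction $e_i\mapsto\lambda_ix_i$ gives
$$\Big(\sum_i\|Q_if\|^2\Big)^{1/2}\le K\|f\|.$$
This holds for every $f\in X^*$. It follows that the operator $\ell_2^n\to X^{**}$ given by $e_i\mapsto Q_i^*x_i$ has norm at most $K$. Testing $\nu(A_2)$ on this operator gives $|\sum_if_i(x_i)|\le K^2\|f\|$. Hence $\sum_i\|f_i\|\le K^2\|f\|$.

*Case 2: $Y$ has no finite cotype.* Put $\sigma=\pi_1(A_1)$, and fix an integer $r\ge8C_1^2\kappa^2$. For a coloring $\chi:\{1,\dots,n\}\to\{1,\dots,r\}$, let $u_\chi$ be the map $x\mapsto(f_i(x))_i$, with its range normed by
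$$\|u_\chi x\|=\max_{l\le r}\sum_{\chi(i)=l}|f_i(x)|.$$
We compare the average of the summing norms of the $u_\chi$ with the summing norm of their average.

Fix $\chi$, put $P_l=\sum_{\chi(i)=l}Q_i$, and let $\omega_1(x_k)\le1$. If $f'\in X^*$ and $\|f'\|\le1$, then
$$\sum_{k,l}|\langle P_lf',x_k\rangle|\le\sqrt r\sum_k\Big(\sum_l|\langle P_lf',x_k\rangle|^2\Big)^{1/2}\le\sqrt{2r}\;\mathbb E\sum_k\Big|\Big\langle\sum_l\varepsilon_lP_lf',x_k\Big\rangle\Big|\le\kappa\sqrt{2r}.$$
So the family $(P_l^*x_k)_{k,l}$ in $X^{**}$ has $\omega_1\le\kappa\sqrt{2r}$. Moreover, $P_lf_i=f_i$ if $\chi(i)=l$, and $P_lf_i=0$ otherwise. Hence $\sum_l\|u_\chi^{**}P_l^*x_k\|=\|A_1x_k\|$. It follows that
$$\pi_1(u_\chi)\ge\frac{\sigma}{\kappa\sqrt{2r}}\qquad\text{for every }\chi. \tag{8}$$

Now choose $\chi$ uniformly at random. Each of the $r$ sums $\sum_{\chi(i)=l}|f_i(x)|$ has mean $\|A_1x\|/r$ and variance at most $\|A_2x\|^2/r$. The largest deviation from the mean is at most the $\ell_2$-norm of the $r$ deviations. Therefore
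$$\mathbb E\|u_\chi x\|\le\frac{\|A_1x\|}{r}+\|A_2x\|. \tag{9}$$

Apply (5) to the $r^n$ operators $r^{-n}u_\chi$. Using (8) on the left, and (9) and (7) on the right, we obtain
$$\frac{\sigma}{\kappa\sqrt{2r}}\le C_1\Big(\frac\sigma r+\sqrt2\,\kappa\|f\|\Big).$$
By the choice of $r$, the term $C_1\sigma/r$ is at most half of the left side. So $\sigma\le4C_1\kappa^2\sqrt r\,\|f\|$. Finally, (5) applied to the functionals $f_i$ gives $\sum_i\|f_i\|\le C_1\sigma$. ∎

**Theorem 6.** *Let $X$ be a Banach lattice, let $Y$ be any infinite dimensional Banach space, and let $Z$ have no finite cotype. Then $(X,Y,Z)$ has $(S_1)$ if and only if $X$ is an $\mathcal L_\infty$-space.*

**Proof.** Sufficiency is [7, Theorem 5]. For necessity, recall that the lattice $X^*$ is Dedekind complete. Put
$$|||f|||=\sup\sum_i\|Q_if\|,$$
where the supremum runs over all finite families of mutually disjoint band projections. This is a lattice norm, and it is additive on disjoint elements. By Theorem 5(ii), $\|f\|\le|||f|||\le c(1)\|f\|$.

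By Kakutani's representation theorem, $X^*$ is isomorphic to some $L_1(\mu)$. A space whose dual is an $\mathcal L_1$-space is an $\mathcal L_\infty$-space [6]. ∎

In particular, an infinite dimensional space with an unconditional basis has $(S_1)$, for such $Y$ and $Z$, if and only if it is isomorphic to $c_0$.

If $Y$ is large enough, no lattice structure is needed. The next result is a short consequence of the Stegall–Retherford theorem. Its hypothesis is satisfied by Johnson's separable reflexive space $C_2$ [3].

**Theorem 7.** *Suppose there is $\lambda$ such that the identity of every finite dimensional space factors through $Y$ with constant $\lambda$. Let $Z$ have no finite cotype. Then, for an arbitrary Banach space $X$, the triple $(X,Y,Z)$ has $(S_1)$ if and only if $X$ is an $\mathcal L_\infty$-space.*

**Proof.** Only necessity needs proof. Let $u:X\to G$, with $G$ finite dimensional, and fix an integer $r\ge2\lambda C$. Choose $a:\ell_\infty^r(G^*)\to Y$ and $b=(b_l):Y\to\ell_\infty^r(G^*)$ with $ba=\mathrm{id}$, $\|a\|\le\lambda$ and $\|b\|\le1$. Put
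$$T(x\otimes y)=(\langle ux,b_ly\rangle)_{l\le r}\in\ell_\infty^r .$$
Then $\|T\|\le\nu(u)$ and $\pi_1(T^\#)\le r\pi_1(u)$.

Regard a contraction $h:G\to X$ as an element of $X\otimes_\epsilon G^*$. Let $z_l\in X\otimes Y$ be its image under the $l$-th component of $a$. Then $\omega_1(z_l)\le\lambda$ and $\|Tz_l\|=|\operatorname{tr}(uh)|$. So $\pi_1(T)\ge r\nu(u)/\lambda$, and (3) gives $\nu(u)\le2\lambda C\pi_1(u)$.

The integral norm of an operator is the supremum of the integral norms of its compositions with quotient maps onto finite dimensional spaces. Hence every 1-summing operator on $X$ is integral. By [10, p. 477], $X$ is an $\mathcal L_\infty$-space. ∎

## III – $p$-Summing Operators for $p>1$

The counterexamples in [7] use particular spaces. In this section we build one on an arbitrary pair of infinite dimensional spaces. Euclidean sections need not be complemented, so we extend them into $L_\infty$ by (1). We then pair the two extensions by means of Riesz products. Positivity of these kernels keeps $T$ bounded, and (F6) keeps $T^\#$ summing.

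**Theorem 8.** *Let $X$ and $Y$ be infinite dimensional, and let $Z$ have no finite cotype. There is a bounded operator $T:X\hat\otimes_\epsilon Y\to Z$ such that $T^\#:X\to\Pi_p(Y,Z)$ is $p$-summing for every $p>1$, while $T$ is not $q$-summing for any $q<\infty$.*

**Proof.** Fix $n$ and $0<\rho\le1$. Take 2-embeddings $a:\ell_2^n\to X$ and $b:\ell_2^n\to Y$. Let $u:X\to L_\infty(\Omega_n)$ and $v:Y\to L_\infty(\Omega_n)$ be the corresponding operators from (1), with $I=\{1,\dots,n\}$.

Let $\Gamma$ be the set of $n\times n$ signed permutation matrices. For $g\in\Gamma$ put
$$k_g(\varepsilon,\eta)=\prod_i\big(1+\rho\,\varepsilon_i(g\eta)_i\big),$$
and define
$$T_n:X\hat\otimes_\epsilon Y\to\ell_\infty(\Gamma),\qquad T_nz=\big(\mathbb E\,[\,k_g\cdot(u\otimes v)z\,]\big)_{g\in\Gamma}.$$
Each $k_g$ is a probability density on $\Omega_n\times\Omega_n$, and $\|(u\otimes v)z\|_\infty\le n\|z\|$. Hence
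$$\|T_n\|\le n. \tag{10}$$

Let $p\ge1+\rho$. The map $\eta\mapsto g\eta$ preserves measure, so (F6) gives $\|T_n(x\otimes y)\|\le\|ux\|_p\|vy\|_p$. By (F4), $\pi_p(T_n^\#x)\le\sqrt n\,\|ux\|_p$. A second application of (F4) gives
$$\pi_p(T_n^\#)\le n. \tag{11}$$

Now put $z_g=\sum_{i,i'}g_{ii'}\,ae_i\otimes be_{i'}$. Then $(u\otimes v)z_g=\sum_i\theta_i$, where the $\theta_i=\varepsilon_i(g\eta)_i$ are independent random signs. The $g$-th coordinate of $T_nz_g$ is
$$\mathbb E\Big[\prod_i(1+\rho\theta_i)\sum_i\theta_i\Big]=\rho n .$$
If $\|x^*\|,\|y^*\|\le1$, then $|\langle z_g,x^*\otimes y^*\rangle|\le4$. By (2), its mean square over $g\in\Gamma$ is at most $16/n$. So for $q\ge2$, its $L_q$-norm over $g$ is at most $4n^{-1/q}$. Therefore
$$\pi_q(T_n)\ge\tfrac14\,\rho\,n^{1+1/q}\qquad(q\ge2). \tag{12}$$

To pass to a single operator we use Baire's theorem. Let $\mathcal F$ be the space of bounded $T:X\hat\otimes_\epsilon Y\to Z$ with $\pi_p(T^\#)<\infty$ for all $p>1$. It is a Fréchet space under the increasing sequence of norms
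$$|T|_j=\|T\|+\pi_{1+1/j}(T^\#).$$
For each integer $q\ge2$, the set $F_q=\{T\in\mathcal F:\pi_q(T)\le q\}$ is closed and absolutely convex. Every element of $\mathcal F$ that is summing for some finite exponent lies in one of these sets.

Suppose that $F_q$ has an interior point. Then there are $j$ and $M$ such that $\pi_q(T)\le M|T|_j$ on $\mathcal F$. Take $\rho=1/j$, and let $J:\ell_\infty(\Gamma)\to Z$ be a 2-embedding. The operator $(JT_n)^\#$ has finite rank, and so do its values. Thus $JT_n\in\mathcal F$. By (10), (11) and (12),
$$\frac{n^{1+1/q}}{4j}\le4Mn\qquad\text{for all }n,$$
which is impossible. So every $F_q$ is nowhere dense, and some $T\in\mathcal F$ lies outside all of them. ∎

**Corollary 9.** *Let $1<p<\infty$, and let $Z$ have no finite cotype. Then $(X,Y,Z)$ has $(S_p)$ if and only if $X$ or $Y$ is finite dimensional.*

**Proof.** Necessity follows from Theorem 8. Conversely, suppose that $T^\#$ is $p$-summing. If $X$ has a finite basis $(x_i)$ with coordinate functionals $(x_i^*)$, then $T=\sum_i(T^\#x_i)\circ(x_i^*\otimes\mathrm{id})$ is $p$-summing. If $Y$ has a finite basis $(y_i)$, argue in the same way with the $p$-summing operators $x\mapsto(T^\#x)(y_i)$. ∎

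**Remark 10.** The hypothesis on $Z$ in Theorem 8 is necessary as well as sufficient. Suppose that $Z$ has cotype $q$, and take $X=Y=C[0,1]$. Then $X\hat\otimes_\epsilon Y=C([0,1]^2)$. By (F3), every bounded operator from this space into $Z$ is $p$-summing for all $p>q$.

## IV – Operators with Values in a Subspace of $L_1$

For smaller range spaces, $(S_1)$ holds well beyond the class of $\mathcal L_\infty$-spaces.

**Theorem 11.** *Let $Y$ be an infinite dimensional $\mathcal L_\infty$-space, and let $Z$ be an infinite dimensional subspace of some $L_1(\mu)$. Then $(X,Y,Z)$ has $(S_1)$ if and only if $X^*$ is isomorphic to a subspace of an $L_1$-space.*

**Proof.** Suppose that $X^*$ embeds into an $L_1$-space, so that (4) holds with some constant $C$. Let $T^\#$ be 1-summing, and let $(z_k)$ be a finite family in $X\otimes Y$ with $\omega_1(z_k)\le1$. Since $Y$ is an $\mathcal L_\infty$-space, we can write
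$$z_k=\sum_{i\le n}x_{ki}\otimes y_i .$$
Here $\omega_1(y_i)\le\lambda$, where $\lambda$ depends only on $Y$, and the $y_i$ have biorthogonal functionals of norm at most 1. In particular, $\omega_1((x_{ki})_k)\le1$ for each $i$.

Let $J:L_1(\mu)\to\ell_1^d$ be a contraction, and let $f_{is}(x)$ be the $s$-th coordinate of $JT(x\otimes y_i)$. Then
$$\sum_{i,s}|f_{is}(x)|\le\sum_i\|(T^\#x)(y_i)\|\le\lambda\,\pi_1(T^\#x).$$
Hence $\pi_1(\bigoplus f_{is})\le\lambda\pi_1(T^\#)$. By (4),
$$\sum_k\|JTz_k\|\le\sum_{i,s}\sum_k|f_{is}(x_{ki})|\le\sum_{i,s}\|f_{is}\|\le C\lambda\,\pi_1(T^\#).$$
We may choose $J$ so that it almost preserves the norms of the $Tz_k$. By density of $X\otimes Y$, it follows that $\pi_1(T)\le C\lambda\,\pi_1(T^\#)$.

Conversely, suppose that $(S_1)$ holds, and now let $C$ be the constant in (3). Given $f_1,\dots,f_m\in X^*$, put $\sigma=\sum_j\|f_j\|$ and fix an integer $r\ge16C^2$. Take $y_{jl}$ and $y_{jl}^*$ as in the proof of Proposition 3, and define
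$$T(x\otimes y)=\Big(\sum_jf_j(x)\,y_{jl}^*(y)\Big)_{l\le r}\in\ell_2^r .$$
As in that proof,
$$\|T\|\le\sigma\sqrt r,\qquad \pi_1(T^\#)\le r\,\pi_1\Big(\bigoplus f_j\Big),\qquad \pi_1(T)\ge r\sigma/2 .$$
By (F1), inequality (3) applies to $T$. It gives $\sigma\le4C\pi_1(\bigoplus f_j)$, and Proposition 2 completes the proof. ∎

## Discussions and concluding remarks

**Remark 12.** Let $2\le q<\infty$. The dual of $L_q[0,1]$ embeds into $L_1$. So $(L_q[0,1],C[0,1],\ell_2)$ has $(S_1)$ by Theorem 11, while $(L_q[0,1],C[0,1],c_0)$ does not, by Theorem 6. Thus the hypothesis on $Z$ cannot be dropped from Theorem 6.

**Remark 13.** Let $Y$ be an infinite dimensional $\mathcal L_\infty$-space, and let $Z$ have no finite cotype. Then inequality (5) characterizes $(S_1)$ for arbitrary $X$. Necessity is Proposition 3. For sufficiency, repeat the first half of the proof of Theorem 11 with a contraction $J:Z\to\ell_\infty^d$ and the operators $u_ix=JT(x\otimes y_i)$. This gives
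$$\sum_k\|JTz_k\|\le\sum_i\pi_1(u_i)\le C_1\lambda\,\pi_1(T^\#).$$

**Remark 14.** The natural final statement for $p=1$ would be that $(X,Y,c_0)$ has $(S_1)$ only if $X$ is an $\mathcal L_\infty$-space or $Y$ is finite dimensional. Theorem 6 proves this for every $Y$ when $X$ is a lattice. Theorem 7 proves it for every $X$ when $Y$ is large. We have not been able to prove or disprove it in general. By Theorem 5, the dual of a counterexample $X$ would be a subspace of $L_1$ that is not an $\mathcal L_1$-space, although all its unconditional decompositions are $\ell_1$-decompositions. For $Y=c_0$, the question is exactly whether (5) forces $X$ to be an $\mathcal L_\infty$-space.
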